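# Prediction intervals for random-effects meta-analysis without normality: sharp coverage and optimal length for any number of studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prediction intervals in meta-analysis usually assume normal random effects and known within-study variances. Distribution-free limits avoid these assumptions, but a finite 97.5% limit needs at least 39 studies. We propose a closed-form interval for two or more studies. We prove that it is valid for every log-concave distribution of true effects and all independent symmetric unimodal errors with unknown, unequal variances, and we find the exact worst-case error rate of each limit. For normal errors with known variances, we also determine the shortest achievable length up to an absolute constant, for every design, level and amount of heterogeneity. At a fixed level, giving up normality of the true effects costs only a bounded factor in length.

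## 1 Introduction

A random-effects meta-analysis allows the true treatment effect to vary between studies. A confidence interval for the average effect says little about this variation. Reporting a prediction interval for the true effect in a new study has therefore been recommended [1,2].

The Higgins–Thompson–Spiegelhalter interval [1] and its variants can have poor coverage [3]. Nagashima et al. [4] improved it by sampling the heterogeneity variance from a confidence distribution, and this approach has been developed further [5,6]. The coverage of these methods has been assessed by simulation. Inferential models give finite-sample guarantees in normal mixed models [7]. All these methods are derived for normal true effects. Nagashima et al. note that this assumption may fail, and a handful of studies cannot verify it.

Conformal prediction does not need normality. It has been adapted to meta-analysis [8] and to noisy labels [9]. However, with $K$ studies, no finite distribution-free limit can have an error rate below $1/(K+1)$, and the median Cochrane meta-analysis has three studies [10]. Extreme-value extrapolation goes past this barrier, but its justification is asymptotic [11]. To our knowledge, no finite interval has been proved valid for few studies, non-normal true effects and unequal sampling errors together.

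In this article, we solve this problem for log-concave true effects. Our first result concerns extrapolated order statistics, which were introduced for error-free data by Hanson and Koopmans [12] and Barlow and Proschan [13]. We prove that heteroscedastic symmetric unimodal errors of any size leave their worst-case error rate exactly unchanged. Our second result gives the optimal length of a valid interval when the within-study variances are known, and constructs one interval that attains it up to a constant for all values of the heterogeneity.

Section 2 presents the model, the earlier limits and the new results. Section 3 evaluates the closed-form interval numerically, and Section 4 discusses its scope. Proofs are given in the Appendix.

## 2 Method

### 2.1 The random-effects model and log-concave distributions

Let $K\ge2$, and let the effect estimate from study $k$ be

$$
Y_k=\theta_k+\epsilon_k,\qquad k=1,\dots,K. \tag{1}
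$$

The true effects $\theta_1,\dots,\theta_K$ and the future effect $\theta_{new}$ are independent draws from an unknown distribution $G$, and are independent of the errors. Write $\bar G(x)=\Pr(\theta_{new}>x)$, and let $Y_{(1)}\le\dots\le Y_{(K)}$ be the ordered estimates. We use two conditions.

**(G)** The functions $\Pr(\theta_{new}>x)$ and $\Pr(\theta_{new}<x)$ are log-concave in $x$.

**(E)** $\epsilon_k=\eta_kV_k$, where the $V_k$ are independent and uniform on $[-1,1]$, and $(\eta_1,\dots,\eta_K)$ is a nonnegative random vector independent of them.

Condition (G) is bi-log-concavity [14]. It holds for every log-concave density, including the normal, skew-normal, logistic, Laplace, exponential and uniform densities. It also holds for some bimodal densities and for point masses (no heterogeneity).

By Khinchine's representation, (E) holds for all independent errors that are symmetric and unimodal about zero. Normal errors with arbitrary variances are included. No moments are required, and the error distributions need not be known.

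### 2.2 The Hanson–Koopmans and Barlow–Proschan limits

Fix $r\in\{1,\dots,K-1\}$, put $n=K-r$, and let $a\ge1$. Consider the upper limits

$$
U_{\max}=Y_{(r)}+a\{Y_{(K)}-Y_{(r)}\},\qquad
U_{\rm sum}=Y_{(r)}+a\sum_{k>r}\{Y_{(k)}-Y_{(r)}\}.
$$

Tolerance limits of these types were studied in [12] and [13], respectively.

Suppose that $G$ is standard exponential and there are no errors. The $n$ excesses over $Y_{(r)}$ are then an exponential sample independent of $Y_{(r)}$, and $Ee^{-Y_{(r)}}=(n+1)/(K+1)$. Hence the error rates $\Pr(\theta_{new}>U)=Ee^{-U}$ are

$$
p_{\max}(a)=\frac{n+1}{K+1}\prod_{j=1}^n\frac{j}{j+a},\qquad
p_{\rm sum}(a)=\frac{n+1}{K+1}(1+a)^{-n}. \tag{2}
$$

Without errors, the classical argument shows that these are upper bounds whenever $\bar G$ is log-concave. The convex map $-\log\bar G$ turns all the observations and $\theta_{new}$ into exponential variables at once.

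This argument fails under (1). Each $Y_k$ has its own distribution, which differs from that of $\theta_{new}$. Errors can also move the estimates closer together and shorten the extrapolation.

### 2.3 The proposed prediction interval

**Theorem 1.** *Fix any error distribution satisfying (E), any $1\le r<K$ and any $a\ge1$. Then*

$$
\sup_G\Pr(\theta_{new}>U_{\max})=p_{\max}(a),\qquad
\sup_G\Pr(\theta_{new}>U_{\rm sum})=p_{\rm sum}(a),
$$

*where the suprema are over all $G$ with log-concave $\bar G$. They are approached by exponential distributions whose scale tends to infinity.*

Applying Theorem 1 to $Y$ and to $-Y$ gives the following procedure. Under (G) and (E), each limit fails with probability at most $\alpha/2$, so the coverage is at least $1-\alpha$.

**Algorithm 1.** The proposed prediction interval.

1. Fix $r$ in advance, for example $r=\lfloor K/2\rfloor$, and set $n=K-r$.
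2. Find the smallest $a\ge1$ with $p_{\max}(a)\le\alpha/2$.
3. Report
$$
\Big[\,Y_{(n+1)}-a\{Y_{(n+1)}-Y_{(1)}\},\ \ Y_{(r)}+a\{Y_{(K)}-Y_{(r)}\}\,\Big].
$$

The proof rests on a comparison between one estimate and one true effect. Let $\theta,\theta'$ be independent draws from a continuous $G$, and let $\epsilon$ be an independent symmetric error. Put $Y=\theta'+\epsilon$ and $\bar F(x)=\Pr(Y>x)$.

**Lemma 1.** *Let $\psi$ be continuous, convex and nonincreasing on $[0,\infty)$, with $\psi=0$ on $[1,\infty)$. Put $I(\psi)=\int_0^1\psi$.*

*(i) For $0<s\le1$, $E\psi\{\bar F(\theta)/s\}\le I(\psi)$.*

*(ii) Suppose that $\bar G$ is log-concave and $G$ has a positive, bounded, continuous density. For any $m$, let $q=\Pr(\theta>Y\mid Y>m)$. Then*

$$
q\le\bar G(m)/2,\qquad E\psi\{\bar F(\theta)/\bar F(m)\}\le2q\,I(\psi).
$$

Part (i) is a continuous form of Landau's inequality for tournament scores [15], an idea also used to analyze the jackknife+ [16]. Part (ii) is the new step. Given that both exceed any threshold, a noisy estimate is at least as likely as a true effect to be the larger of the two.

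The method extends to heavy tails, although we do not claim sharpness there.

**Theorem 2.** *Assume (E). Suppose that $G$ is continuous and $\bar G^{-1/d}$ is convex for some $d>1$. Put $\xi=1/(d-1)$. For $r=1$ and $a\ge1$,*

$$
\Pr(\theta_{new}>U_{\max})\le\int_0^1\Big[1-\{1+(b^{-\xi}-1)/a\}^{-1/\xi}\Big]^{K-1}db .
$$

The bound tends to zero as $a\to\infty$. It covers all $t$ distributions with at least $d$ degrees of freedom.

The next result gives a benchmark for efficiency and shows that conditions of both kinds are needed. Call $U$ *equivariant* if $U(b\mathbf1+cy)=b+cU(y)$ for all real $b$ and $c>0$.

**Proposition 1.** *Let $U$ be a finite upper limit.*

*(i) Suppose that $U$ is equivariant and has error rate at most $\gamma$ for error-free standard exponential data. For such data,*

$$
E\{U-Y_{(1)}\}_+\ge(K-1)\Big[\Big\{\frac{K}{(K+1)\gamma}\Big\}^{1/(K-1)}-1\Big]. \tag{3}
$$

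*If $\gamma\le2^{1-K}K/(K+1)$, then $U_{\rm sum}$ with $r=1$ and $p_{\rm sum}(a)=\gamma$ attains equality.*

*(ii) If $G$ is unrestricted, the worst-case error rate is at least $1/(K+1)$, even without errors.*

*(iii) If the errors are symmetric but not required to be unimodal, the worst-case error rate of an equivariant $U$ is at least $2^{-K}$.*

At $\gamma=0.025$, the equality in (i) covers $K\le6$. Part (ii) is the familiar barrier for distribution-free prediction.

### 2.4 The optimal length when the within-study variances are known

Algorithm 1 does not use standard errors. We now determine how short an interval can be if it does. Assume that the errors are independent, $\epsilon_k\sim N(0,\sigma_k^2)$, with known $\sigma_k>0$.

Let $\mathcal G_\tau$ contain all distributions with a log-concave density and variance $\tau^2$. Let $\mathcal G_0$ contain the point masses, and put $\mathcal G=\bigcup_{\tau\ge0}\mathcal G_\tau$. The mean $\mu$ of $G$ is unrestricted. Assume $\alpha\le1/e$, and put $L=\log(1/\alpha)\ge1$.

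Let $\Sigma=\mathrm{diag}(\sigma_k^2)$. Choose a $K\times(K-1)$ matrix $H$ with orthonormal columns such that $H^{\rm T}\mathbf1=0$ and $H^{\rm T}\Sigma H=\mathrm{diag}(\lambda_j)$. The contrasts $X=H^{\rm T}Y$ are uncorrelated, with variances $\lambda_j+\tau^2$. For $s\ge0$ and $t>0$, define

$$
\nu_j=\frac{t^2}{\lambda_j+s^2},\quad b_j=\frac{\nu_j}{1+\nu_j},\quad
D_s(t)=\frac12\sum_j\{\log(1+\nu_j)-b_j\},\quad S_s(t)=\sum_jb_j^2 .
$$

In the normal model, $D_s(t)$ is the Kullback–Leibler divergence between the laws of $X$ under heterogeneity variances $s^2$ and $s^2+t^2$. It increases from $0$ to $\infty$ in $t$. Let $t_s(u)$ solve $D_s(t)=u$; this is continuous and increasing in $s$. Define

$$
\ell(\tau)=\tau L+m(\tau),\qquad m(\tau)=\max_{t>0}\,t\{L-D_\tau(t)\}.
$$

The first term reflects the spread of the true effects. The second reflects additional heterogeneity that the studies cannot exclude.

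Finally, let $W=\sum_k\sigma_k^{-2}$, $w_k=\sigma_k^{-2}/W$ and $\bar Y=\sum_kw_kY_k$. The following interval combines generalized Cochran statistics, in the sense of Jackson [17], over several confidence levels.

**Algorithm 2.** An interval of optimal order.

1. Set $N=\lceil L\rceil+7$. For each $u=1,\dots,N$, put $\omega(s)=\{s^2+t_s(u)^2\}^{1/2}$, and define $s_i$ by $\omega(s_i)=2^i\omega(0)$ for $i\ge0$.
2. With $b_j$ and $S$ evaluated at $(s,t)=(s_i,t_{s_i}(u))$, calculate
$$
Q_i=\frac1S\sum_jb_j\Big(\frac{X_j^2}{\lambda_j+s_i^2}-1\Big),\qquad
\hat\tau_u=\min_{i\ge0}\,\omega(s_i)\max(1,Q_i).
$$
3. Report $\hat{\mathcal I}=\bar Y\pm\big(96\sum_{u=1}^N\hat\tau_u+2\sqrt{L/W}\big)$.

**Theorem 3.** *There is an absolute constant $C$ such that the following hold for all $K\ge2$, all $\sigma_1,\dots,\sigma_K>0$, all $\alpha\le1/e$ and all $\tau\ge0$. Here $|\mathcal I|$ denotes length.*

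*(i) For every $G\in\mathcal G_\tau$,*

$$
\Pr(\theta_{new}\in\hat{\mathcal I})\ge1-\alpha,\qquad (E|\hat{\mathcal I}|^2)^{1/2}\le C\,\ell(\tau).
$$

*(ii) Every interval $\mathcal I$ with coverage at least $1-\alpha$ throughout $\mathcal G$ satisfies*

$$
\sup_{G\in\mathcal G_\tau}E|\mathcal I|\ge\ell(\tau)/2 .
$$

*(iii) Every interval with coverage at least $1-\alpha$ for all normal $G$ satisfies, under $G=N(\mu,\tau^2)$,*

$$
\sup_\mu(E|\mathcal I|^2)^{1/2}\ge\ell(\tau)/(2\sqrt L).
$$

Thus $\ell(\tau)$ is the optimal length up to a constant, and not knowing $\tau$ costs only a constant. Dropping normality costs at most a factor of order $\sqrt L$, which is the order of the ratio of Laplace to normal quantiles.

For equal variances $\sigma^2$, the length $\ell(\tau)$ has order $L\{\tau+\sigma(L/K)^{1/4}\}$ when $L\le K$. It has order $(\tau+\sigma)K\alpha^{-1/(K-1)}$ when $L>K$.

Normality is replaced in the proof by the following comparison. Its use of the Brascamp–Lieb inequality follows work on marginals of product measures [18,19].

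**Lemma 2.** *Let $\theta_1,\dots,\theta_K$ be independent, with densities bounded by $1/(T\sqrt{2\pi e})$, and let the errors be normal as above. For every positive semidefinite $A$, $E\exp(-Y^{\rm T}AY/2)$ is at most its value when the $\theta_k$ are independent $N(0,T^2)$.*

## 3 Numerical evaluation

Table 1 describes Algorithm 1 for $\alpha=0.05$. The entries are calculated from (2), (3) and expected order statistics, not by simulation. Both comparisons are for error-free data.

- The exponential ratio is $E\{U_{\max}-Y_{(1)}\}$ divided by the lower bound (3) with $\gamma=0.025$.
- The normal ratio is the expected length divided by that of Student's prediction interval, which is exact for error-free normal data.

**Table 1.** Multipliers (rounded up) and length ratios.

| $K$ | $r$ | $a$ | Exponential ratio | Normal ratio |
|---|---|---|---|---|
| 2 | 1 | 25.67 | 1.00 | 2.3 |
| 3 | 1 | 6.27 | 1.05 | 2.2 |
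| 5 | 2 | 3.50 | 1.18 | 1.9 |
| 10 | 5 | 2.04 | 1.18 | 1.4 |
| 20 | 10 | 1.34 | 1.13 | 1.2 |

In these cases, the upper limit is within 20% of the equivariant optimum at the least favorable distribution. The extra width relative to Student's interval protects against a real failure. For exponential effects, Student's nominal 2.5% upper limit fails with probability 5.3% when $K=2$, and this tends to 5.2% as $K\to\infty$.

## 4 Discussion and conclusion

We have shown that a finite prediction interval with guaranteed coverage needs neither normal true effects, known variances nor many studies. Log-concave tails and symmetric unimodal errors suffice, and the worst-case error rate of each limit has a closed form. When the variances are known, $\ell(\tau)$ describes the attainable length for every design.

The results have limitations. Algorithm 1 is conservative when sampling error dominates, and one imprecise study can widen it considerably. It may be applied to any subset of studies chosen independently of the effects and errors. It is intended for few studies, since it reduces to the observed range when $K+1\ge2/\alpha$. Each limit is sharp, but we do not claim that the two-sided bound $\alpha$ is attained.

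Algorithm 2 establishes the optimal order, but its constants are far too large for routine use. Both procedures assume that errors are independent of true effects, which excludes publication bias and dependence between precision and effect. Symmetry of the errors is only approximate for log odds ratios.

In conclusion, Algorithm 1 gives a simple interval with proven coverage for the small meta-analyses that are most common in practice. A practical interval that also attains the order $\ell(\tau)$ remains to be developed.

## Appendix

We use the following results on marginals [20]. If $h$ is log-concave on $\mathbb R^2$, then so is $x\mapsto\int h(x,y)\,dy$. If $h^{-1/d}$ is convex, with $d>1$, then $\{\int h(x,y)\,dy\}^{-1/(d-1)}$ is convex.

### Proof of Lemma 1

Put $\Psi(v)=E\{v-\bar F(\theta)\}_+$. By convexity, $\psi(b)=\int_{(0,1]}(v-b)_+\,\pi(dv)$ for a nonnegative measure $\pi$. Therefore

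$$
I(\psi)=\frac12\int v^2\,\pi(dv),\qquad
E\psi\{\bar F(\theta)/s\}=\frac1s\int\Psi(vs)\,\pi(dv). \tag{4}
$$

(i) Let $B=\{x:\bar F(x)<v\}$ and $p=\Pr(\theta\in B)$. The map $(\theta,\theta',\epsilon)\mapsto(\theta',\theta,-\epsilon)$ preserves the joint law and reverses the inequality $\theta'+\epsilon>\theta$. Ties have probability zero. Hence

$$
E\{\bar F(\theta);\theta\in B\}\ge\Pr(\theta'+\epsilon>\theta,\ \theta\in B,\ \theta'\in B)=p^2/2 .
$$

Thus $\Psi(v)\le vp-p^2/2\le v^2/2$, and (4) gives the claim.

(ii) Let $g$ be the density of $G$. The hazard $g/\bar G$ is nondecreasing, so for $c\ge0$,

$$
\delta(x)=g(x)\bar G(x-c)-g(x-c)\bar G(x)\ge0 .
$$

Consider the difference $\Pr(Y>\theta>m)-\Pr(\theta>Y>m)$. Given $\epsilon=c$, it equals $\int_m^\infty\delta$. Given $\epsilon=-c$, it equals $-\int_{m+c}^\infty\delta$. These two values have a nonnegative sum, so by symmetry the unconditional difference is nonnegative. The two probabilities add to $\bar G(m)\bar F(m)$, and therefore

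$$
\Pr(\theta>Y>m)\le\bar G(m)\bar F(m)/2 . \tag{5}
$$

This is the first claim.

The variable $Y$ has a positive continuous density $f$, and

$$
\Psi\{\bar F(m)\}=\Pr(\theta>Y>m)=\int_m^\infty f\bar G .
$$

By (5),

$$
\frac{d}{dm}\frac{\Psi\{\bar F(m)\}}{\bar F(m)^2}
=\frac{f(m)}{\bar F(m)^3}\big[2\Psi\{\bar F(m)\}-\bar G(m)\bar F(m)\big]\le0 .
$$

Hence $\Psi(v)/v^2$ is nondecreasing on $(0,1)$. With $s=\bar F(m)$, we obtain $\Psi(vs)\le v^2\Psi(s)=v^2sq$ for $v\le1$. Substitution in (4) completes the proof. ∎

### Proof of Theorem 1

*Reduction.* Condition on $(\eta_k)$, so that the errors are independent and each is uniform or zero. We may replace $G$ by $G*N(0,\delta^2)$, whose survival function is again log-concave. Indeed, $\{\theta_{new}>U\}$ is an open set, so an upper bound passes to the limit $\delta\to0$ by the portmanteau theorem. Lemma 1(ii) now applies. Each $Y_k$ has a positive density and a log-concave survival function $\bar F_k$.

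*Conditioning.* Let $\mathcal F$ record the labels and values of the $r$ smallest estimates. Put $m=Y_{(r)}$, and let $J$ be the set of the other $n$ labels. Given $\mathcal F$, the $Y_j$ with $j\in J$ are independent, with their original laws conditioned on $Y_j>m$. They are independent of $\theta_{new}$. Define

$$
q_j=\Pr(\theta_{new}>Y_j\mid\mathcal F),\qquad B_j(x)=\bar F_j(x)/\bar F_j(m).
$$

For $x>m$, log-concavity and $a\ge1$ give

$$
\Pr\{m+a(Y_j-m)<x\mid\mathcal F\}
=1-B_j\{m+(x-m)/a\}\le1-B_j(x)^{1/a}. \tag{6}
$$

For $x\le m$, this probability is zero.

*The limit $U_{\max}$.* Take $\psi(b)=(1-b^{1/a})_+^n$. This function is convex, and $I(\psi)=\prod_{j=1}^nj/(j+a)$. By (6), the arithmetic–geometric mean inequality and Lemma 1(ii),

$$
\Pr(\theta_{new}>U_{\max}\mid\mathcal F)
\le\frac1n\sum_{j\in J}E[\psi\{B_j(\theta_{new})\}\mid\mathcal F]
\le\Big(\prod_{i=1}^n\frac{i}{i+a}\Big)\frac2n\sum_{j\in J}q_j . \tag{7}
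$$

*The limit $U_{\rm sum}$.* By log-concavity, the function $y\mapsto\bar G(m+y)/\bar G(m)$ is submultiplicative on $[0,\infty)$. By (6) and Lemma 1(ii) with $\psi(b)=(1-b^{1/a})_+$,

$$
E[\bar G\{m+a(Y_j-m)\}\mid\mathcal F]\le\frac{2q_j}{1+a}.
$$

Consequently,

$$
\Pr(\theta_{new}>U_{\rm sum}\mid\mathcal F)
\le\frac{\bar G(m)}{(1+a)^n}\prod_{j\in J}\frac{2q_j}{\bar G(m)}
\le\frac1{(1+a)^n}\,\frac2n\sum_{j\in J}q_j . \tag{8}
$$

In the last step, each factor lies in $[0,1]$ by Lemma 1(ii), so the product is at most the mean of the factors.

*Averaging.* Let $M$ be the number of estimates below $\theta_{new}$. Then $E\sum_{j\in J}q_j=E(M-r)_+$. Given $\theta_{new}$, $M$ is a sum of independent Bernoulli variables with success probabilities $1-\bar F_k(\theta_{new})$.

Hoeffding [21] showed that replacing the success probabilities by their average cannot decrease the expectation of a convex function of such a sum. Put $\psi(b)=E\{\mathrm{Bin}(K,1-b)-r\}_+$ on $[0,1]$. This function is convex and nonincreasing, and vanishes at $1$. Hoeffding's theorem, Jensen's inequality and Lemma 1(i) give

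$$
E(M-r)_+\le\frac1K\sum_kE\psi\{\bar F_k(\theta_{new})\}\le I(\psi)
=\frac1{K+1}\sum_{i=0}^K(i-r)_+=\frac{n(n+1)}{2(K+1)} .
$$

Taking expectations in (7) and (8) yields the bounds $p_{\max}(a)$ and $p_{\rm sum}(a)$.

*Sharpness.* By equivariance, multiplying exponential effects by $c$ is equivalent to dividing the errors by $c$. As $c\to\infty$, the error rates converge to the error-free values (2). ∎

### Proof of Theorem 2

Condition on $(\eta_k)$, and use the notation of the previous proof with $r=1$. By the result on marginals, $\bar F_j^{-\xi}$ is convex. If $\eta_j=0$, this follows directly from $\xi>1/d$. Thus, for $x>m$,

$$
B_j\{m+(x-m)/a\}\ge\phi\{B_j(x)\},\qquad \phi(b)=(1-1/a+b^{-\xi}/a)^{-1/\xi}.
$$

The function $\phi$ is a power mean of $1$ and $b$ of negative order, so it is concave and increasing. Hence $\psi=(1-\phi)_+^{K-1}$ satisfies the assumptions of Lemma 1. The first inequality in (7) holds with this $\psi$, and Lemma 1(i) bounds each term by $I(\psi)$.

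For a $t$ density $g$ with at least $d$ degrees of freedom, $g^{-1/(d+1)}$ is convex. The result on marginals, applied to $g(y)1(y>x)$, then shows that $\bar G^{-1/d}$ is convex. ∎

### Proof of Proposition 1

(i) Put $T=\sum_k\{Y_k-Y_{(1)}\}$, which has a gamma distribution with shape $K-1$. The variables $Y_{(1)}$, $T$ and $(Y-Y_{(1)}\mathbf1)/T$ are independent. By equivariance, $U=Y_{(1)}+AT$, where $A$ is a function of the last of these. Jensen's inequality gives

$$
\gamma\ge Ee^{-Y_{(1)}-A_+T}=\frac K{K+1}E(1+A_+)^{1-K}\ge\frac K{K+1}(1+EA_+)^{1-K}.
$$

Since $E\{U-Y_{(1)}\}_+=(K-1)EA_+$, (3) follows. Equality holds when $A$ is the constant $a$ with $p_{\rm sum}(a)=\gamma$. The stated condition on $\gamma$ is exactly $a\ge1$.

(ii) Choose $x_1<\dots<x_N$ recursively so that $x_{i+1}>U(y)$ for all $y\in\{x_1,\dots,x_i\}^K$. Let $G$ be uniform on these points. The limit fails whenever $\theta_{new}>Y_{(K)}$, and the probability of this event tends to $1/(K+1)$ as $N\to\infty$.

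(iii) Let all true effects be zero, and let the errors be independent random signs. With probability $2^{-K}$ we have $Y=-\mathbf1$, and then equivariance forces $U=-1$. ∎

### Proof of Lemma 2

Integrating out the errors gives a constant times $\exp(-\theta^{\rm T}A'\theta/2)$, with $A'$ positive semidefinite. It therefore suffices to treat the error-free case, and by scaling we may take $T=1$. Let the densities be $g_k\le M=(2\pi e)^{-1/2}$.

The geometric Brascamp–Lieb inequality [22] states the following. If unit vectors $u_i$ and weights $c_i>0$ satisfy $\sum_ic_iu_iu_i^{\rm T}=I$, then for nonnegative $f_i$,

$$
\int\prod_if_i(u_i^{\rm T}x)^{c_i}\,dx\le\prod_i\Big(\int f_i\Big)^{c_i}.
$$

Put $\Gamma=(I+A)^{-1}$ and $q_k=\Gamma_{kk}\in(0,1]$, and substitute $\theta=\Gamma^{1/2}x$. Then $\theta_k=\sqrt{q_k}\,u_k^{\rm T}x$ for unit vectors $u_k$ with $\sum_kq_ku_ku_k^{\rm T}=\Gamma$. Also $\theta^{\rm T}A\theta=x^{\rm T}(I-\Gamma)x$.

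Apply the inequality to two families of directions. For each $u_k$, use the weight $q_k$ and the function $g_k(\sqrt{q_k}\,y)^{1/q_k}$. For each eigenvector of $I-\Gamma$, use its eigenvalue as the weight and the function $e^{-y^2/2}$. These eigenvalues sum to $\sum_k(1-q_k)$, so

$$
Ee^{-\theta^{\rm T}A\theta/2}\le(\det\Gamma)^{1/2}\prod_kq_k^{-q_k/2}\big(M\sqrt{2\pi}\big)^{1-q_k}\le(\det\Gamma)^{1/2}.
$$

The last step uses $q^{-q}\le e^{1-q}$. The right side is the value for standard normal $\theta_k$. ∎

### Proof of Theorem 3

We use three preliminary facts.

First, $\partial D_s/\partial\log t=S_s(t)$, which increases in $t$. Hence $D_s$ is convex in $\log t$.

Second,

$$
D_s(t)+S_s(t)\ge1\quad\Longrightarrow\quad S_s(t)\ge1/4 . \tag{9}
$$

Indeed, $S<1/4$ forces every $b_j<1/2$. Then $\log(1+\nu_j)-b_j=-\log(1-b_j)-b_j\le b_j^2$, so $D+S<3/8$.

Third, a log-concave density with mean $\mu$ and variance $\tau^2$ satisfies [23]

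$$
g(x)\le\tau^{-1}e^{1-|x-\mu|/\tau}. \tag{10}
$$

**Step 1: a tail bound for $\hat\tau_u$.** We show that, under the assumptions of Lemma 2,

$$
\Pr(\hat\tau_u<T/2)\le13e^{-u}. \tag{11}
$$

The event requires some $i$ with $\kappa=T/\{2\omega(s_i)\}>1$ and $Q_i<\kappa$. Fix such an index, and put $s=s_i$ and $t=t_s(u)$. Then $T^2\ge s^2+4\kappa^2t^2$. Markov's inequality and Lemma 2 give

$$
\Pr(Q_i<\kappa)\le Ee^{S(1-Q_i/\kappa)/2}
\le e^{S/2}\prod_j\Big(\frac{e^{b_j/\kappa}}{1+b_j/\kappa+4\kappa b_j\nu_j}\Big)^{1/2}.
$$

For $z\ge0$, the function $e^y/(1+y+z)$ is nondecreasing in $y\ge0$. We may therefore replace $b_j/\kappa$ by $b_j$. Moreover,

$$
1+b_j+4\kappa b_j\nu_j=(1+\nu_j)\{1+(4\kappa-1)b_j^2\}\ge(1+\nu_j)(4\kappa)^{b_j^2}.
$$

Since $D_s(t)=u$, and $S\ge1/4$ by (9),

$$
\Pr(Q_i<\kappa)\le e^{-u}\{e/(4\kappa)\}^{S/2}\le e^{-u}\kappa^{-1/8}.
$$

The values $\kappa>1$ form a geometric sequence with ratio $2$, and $\sum_{l\ge0}2^{-l/8}<13$. This proves (11).

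**Step 2: coverage.** Write $\theta_{new}-\bar Y=\Xi-\sum_kw_k\epsilon_k$, where $\Xi=\theta_{new}-\sum_kw_k\theta_k$. The error term is $N(0,1/W)$. It exceeds $2\sqrt{L/W}$ in absolute value with probability at most $e^{-2L}\le\alpha/2$.

Put $\rho=96\sum_u\hat\tau_u$. It remains to show that $\Pr(|\Xi|>\rho)\le\alpha/2$. This is immediate if $\tau=0$. Otherwise, put $\beta=1/(2\tau)$. Applying (10) to the nonnegative function $e^y-1-y$ gives

$$
Ee^{\pm\beta(\theta_{new}-\mu)}\le1+2e/3<3 .
$$

By Jensen's inequality, $1\le Ee^{\pm\beta w_k(\theta_k-\mu)}\le3^{w_k}$. Hence $Ee^{\pm\beta\Xi}\le9$.

Tilt the joint law by $e^{\pm\beta\Xi}$. The $\theta_k$ remain independent, and the errors are unchanged. By (10), the tilted densities are at most $e/\tau$. Since $e\sqrt{2\pi e}<12$, (11) applies to each tilted law with $T=\tau/12$. Thus

$$
E(e^{\beta|\Xi|};\ \hat\tau_u<\tau/24)\le2\cdot9\cdot13\,e^{-u}=234e^{-u},\qquad Ee^{\beta|\Xi|}\le18 .
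$$

Let $u^*$ be the largest $u\le N$ with $\hat\tau_u<\tau/24$, or $0$ if there is none. Then $\beta\rho\ge2(N-u^*)$, and

$$
\Pr(|\Xi|>\rho)\le\sum_{u=0}^Ne^{-2(N-u)}\,234e^{-u}\le371e^{-N}\le\alpha/2 .
$$

**Step 3: length.** Fix $u$, and take the first $i$ with $s_i\ge\tau$. Then $\omega(s_i)\le2\omega(\tau)$ and $EQ_i\le0$. Up to an additive constant, $Q_i=Y^{\rm T}AY$, where

$$
A=S^{-1}H\,\mathrm{diag}\{b_j/(\lambda_j+s_i^2)\}H^{\rm T},\qquad A\mathbf1=0 .
$$

Let $\Omega=\Sigma+\tau^2I$, and let $\kappa_4$ be the fourth cumulant of $G$. Then

$$
\mathrm{Var}(Q_i)=2\,\mathrm{tr}\{(A\Omega)^2\}+\kappa_4\sum_kA_{kk}^2 .
$$

Both $\mathrm{tr}\{(A\Omega)^2\}$ and $\tau^4\,\mathrm{tr}(A^2)$ are at most $1/S\le4$. By (10), $\kappa_4/\tau^4$ is bounded above by an absolute constant. Therefore, for an absolute constant $C_1$,

$$
(E\hat\tau_u^2)^{1/2}\le C_1\{\tau+t_\tau(u)\}.
$$

Let $t_*$ attain $m(\tau)$, and put $S_*=S_\tau(t_*)$. The first-order condition is $L-D_\tau(t_*)=S_*$. Hence $m(\tau)=t_*S_*$, and $S_*\ge1/4$ by (9). Convexity in $\log t$ gives $t_\tau(u)\le t_*e^{1+(u-L)/S_*}$, so

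$$
\sum_{u=1}^Nt_\tau(u)\le\int_{-\infty}^{L+9}t_*e^{1+(u-L)/S_*}\,du\le e^{37}m(\tau).
$$

Also $N\tau\le9L\tau$.

Finally, eigenvalue interlacing gives $\sum_j\lambda_j^{-1}\le W$. Thus $D_\tau(t)\le\sum_j\nu_j^2/4\le t^4W^2/4$. Taking $t=W^{-1/2}$ shows that $m(\tau)\ge3L/(4\sqrt W)\ge\frac34\sqrt{L/W}$. Minkowski's inequality completes the proof of (i).

**Step 4: the lower bound (ii).** Put $\Lambda=\sup_{\mathcal G_\tau}E|\mathcal I|$. A Laplace variable with scale $c$ falls outside a fixed interval of length $y$ with probability at least $e^{-y/(2c)}$. The same holds after adding an independent variable. For $\tau>0$, take $G$ to be Laplace with variance $\tau^2$. Jensen's inequality then gives

$$
\Lambda\ge\sqrt2\,\tau L . \tag{12}
$$

Next fix $t>0$. Compare $N(\mu,\tau^2)$ with the law of $\mu+\tau Z+t\sqrt\zeta\,Z'$. Here $Z$ and $Z'$ are standard normal, $2\zeta-1$ is standard exponential, and all three are independent. This alternative is the convolution of a normal law with a Laplace law of scale $t/2$, so it belongs to $\mathcal G$.

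Give $\mu$ a $N(0,B^2)$ distribution, and let $P_B$ and $P_B'$ be the two resulting laws of $Y$. Coverage under the alternative and Jensen's inequality give

$$
\alpha\ge E_{P_B'}e^{-|\mathcal I|/t}\ge\exp\{-\Lambda/t-\mathrm{KL}(P_B\|P_B')\}. \tag{13}
$$

By convexity, the divergence is at most its average conditional on the mixing variables $\zeta_1,\dots,\zeta_K$. Given these variables, both laws are normal. As $B\to\infty$, their divergence tends to that of the contrasts $X$. This is because the conditional laws of $K^{-1}\sum_kY_k$ given $X$ have variances $B^2+O(1)$, and means that do not depend on $B$. By data processing, the divergence is dominated by its integrable value at $B=0$. Hence

$$
\limsup_{B\to\infty}\mathrm{KL}(P_B\|P_B')\le\tfrac12E\big[\log\det(I+M)+\mathrm{tr}(I+M)^{-1}-(K-1)\big].
$$

Here $M=\sum_k\zeta_kh_kh_k^{\rm T}$, and $h_k$ is the $k$th column of $\mathrm{diag}(\sqrt{\nu_j})H^{\rm T}$, with $\nu_j$ evaluated at $(\tau,t)$. We have $\bar M=EM=\mathrm{diag}(\nu_j)$, and $E\log\det(I+M)\le\log\det(I+\bar M)$ by concavity.

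Put $R=(I+\bar M)^{-1}$ and $\Delta=M-\bar M$. The resolvent identity is

$$
(I+M)^{-1}=R-R\Delta R+R\Delta(I+M)^{-1}\Delta R .
$$

Since $\zeta_k\ge1/2$, we have $(I+M)^{-1}\preceq2R$. Using $R\preceq I$ and $\mathrm{Var}(\zeta_k)=1/4$,

$$
E\,\mathrm{tr}(I+M)^{-1}-\mathrm{tr}R\le2E\,\mathrm{tr}(R\Delta R\Delta)
=\tfrac12\sum_k(h_k^{\rm T}Rh_k)^2\le\tfrac12\mathrm{tr}\{(R\bar M)^2\}=\tfrac12S_\tau(t).
$$

The limiting divergence is therefore at most $D_\tau(t)+S_\tau(t)/4$. By convexity in $\log t$, this is at most $D_\tau(e^{1/4}t)$.

Now (13) gives $\Lambda\ge t\{L-D_\tau(e^{1/4}t)\}$ for all $t>0$, so $\Lambda\ge e^{-1/4}m(\tau)$. Together with (12) and $e^{1/4}+2^{-1/2}<2$, this proves (ii).

**Step 5: the lower bound (iii).** Let $\Lambda$ now denote the supremum in (iii). A normal variable with variance at least $t^2$ falls outside an interval of length $yt$ with probability at least

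$$
\Pr(|Z|>y/2)\ge e^{-y/2-y^2/8}.
$$

The last inequality holds because the standard normal hazard at $x\ge0$ is at most $1+x$.

Repeat (13) with the alternative $N(\mu,\tau^2+t^2)$, for which the limiting divergence is $D_\tau(t)$. This gives

$$
\frac{\Lambda}{2t}+\frac{\Lambda^2}{8t^2}\ge c:=L-D_\tau(t).
$$

If $c>0$, then $\Lambda/t\ge\min(c,2\sqrt c)\ge c/\sqrt L$. Hence $\Lambda\ge m(\tau)/\sqrt L$. The same tail bound under $N(\mu,\tau^2)$ itself gives $\Lambda\ge\tau\sqrt L$. Averaging these two bounds proves (iii). ∎
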